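# Strong solutions and a sharp uniqueness threshold for a stochastic phase-field model with singular diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the bounded solutions of a stochastic phase-field model of cell motility in which the concentrations feel the singular drift $D\nabla\log\phi$. The initial data are merely bounded, and the phase-field may vanish on an open set. We show that the solutions correspond bijectively to those of a linear equation without noise, and deduce that probabilistically strong solutions exist. Pathwise uniqueness holds for all initial data if and only if no concentration diffuses more slowly than the phase-field. We need one structural hypothesis on the nonlocal terms. It holds in the standard models, and a counterexample shows that it cannot be omitted.

**MSC (2020).** 35A02, 35K55, 60H15, 92C17

## 1 Introduction

A phase-field model represents the membrane of a moving cell by the transition layer of a function $\phi$ with values in $[0,1]$. Concentrations $c=(c^1,\dots,c^m)$ are confined to the cell by letting them diffuse according to $\phi^{-1}\nabla\cdot(\phi\nabla c)$. Following Alonso, Stange and Beta [2], one is led to the system

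$$
\begin{aligned}
\partial_t\phi&=\gamma\Delta\phi+g(\phi,c)+\Psi(\phi,c,\nabla\phi),\\
dc^i&=\big(D_i\Delta c^i+D_i\nabla\log\phi\cdot\nabla c^i+f^i(\phi,c)\big)dt+(b(\phi,c)\,dW)^i
\end{aligned}\tag{1.1}
$$

on $\mathbb T^d$, with $\gamma,D_i>0$. If $\phi_0$ vanishes outside the cell, the drift there is of order $1/t$. Moreover, $c_0$ can only be prescribed on $\{\phi_0>0\}$.

Saef and Stannat [11, Theorem 4.5] constructed weighted martingale solutions of (1.1) for $\phi_0\in H^{1,2}$. They left open whether solutions are unique when $\log\phi_0$ is unbounded. Saef [10] subsequently developed a well-posedness theory for stochastic equations with gradient nonlinearities and applied it to such models through a logarithmic transform. That transform makes $\log\phi_0$ an initial datum, whereas our main concern is a $\phi_0$ that vanishes on a set of positive measure. For a related deterministic system from ecology, see Raoul [9].

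We compare (1.1) with the linear problem

$$
\partial_t\bar c^i=D_i(\Delta\bar c^i+\nabla\log h\cdot\nabla\bar c^i),\qquad h_t=e^{\gamma t\Delta}\phi_0. \tag{1.2}
$$

Our main result, Theorem 4.2, is a bijection between the solutions of (1.1) and those of (1.2). It holds in every dimension and requires no regularity of the initial data. Together with our analysis of (1.2), it gives the following (Corollary 4.3).

- Probabilistically strong solutions exist for all $\gamma$ and $D_i$.
- If $\min_iD_i\ge\gamma$, pathwise uniqueness holds for all initial data.
- If $D=\min_iD_i<\gamma$, pathwise uniqueness holds when $\phi_0^{-D/(\gamma-D)}\in L^1$. For ordinary cell-shaped data there is instead a continuum of strong solutions with different laws, whatever the nonlinearities.

We add one hypothesis to those of [11]. If $\phi_0$ does not have full support, the nonlocal part of $\Psi$ must give vanishing weight to the values of $c$ where $\phi$ vanishes. Theorem 4.4 shows that without this hypothesis uniqueness can fail even for $D=2\gamma$.

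The proof rests on the inequalities of Li–Yau [6] and Hamilton [3]. Liu and Zuazua [7] used the Li–Yau inequality to obtain $L^p$ estimates for Fokker–Planck equations with drift $\nabla\log h$. The terminal behaviour of the associated diffusions is studied in [1]. We need a Li–Yau inequality for $\phi$ itself, and we retain its positive part to control the coupling. The remaining $1/t$ singularity is absorbed by a weight built from $\sqrt{t|\log h|}$. The use of the powers $h^\beta$ near $t=0$ comes from [11]. Controlling $\nabla c$ through a convex function of $c$ is a classical device for equations with quadratic gradient growth [5].

Two points remain open. For $D<\gamma$ we do not characterise explicitly the $\phi_0$ for which (1.2) is uniquely solvable, although Example 3.5 shows that $\log\phi_0\in L^1$ is not enough. Without our extra hypothesis we do not improve the existence theorem of [11].

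Section 2 fixes the setting. Sections 3 and 4 treat (1.2) and (1.1), respectively, and Section 5 contains applications. Two proofs are deferred to the appendix.

## 2 Mathematical Setting, Notations and Main Assumptions

Rescaling time leaves the ratios $D_i/\gamma$ unchanged, so we work on $[0,1]$. Integrals without a domain are over $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and $\|\cdot\|_p$ is the $L^p(\mathbb T^d)$ norm. Fix a box $\mathcal K=\prod_i[\underline c_i,\overline c_i]$ with $\underline c_i<\overline c_i$. Let $\mathcal X_\phi$ and $\mathcal X_c$ be the sets of measurable functions with values in $[0,1]$ and in $\mathcal K$. The filtration $(\mathcal F_t)$ satisfies the usual conditions.

**Assumption 1.** We have $\Psi=\sum_j\Psi_j(\phi,c)\varphi_j(\nabla\phi)$, a finite sum with Lipschitz functions $\varphi_j$ vanishing at $0$. The maps $f,g,\Psi_j$ send $\mathcal X_\phi\times\mathcal X_c$ to $L^\infty$. Writing $\delta$ for the difference between two arguments $(\phi_1,c_1)$ and $(\phi_2,c_2)$, we have almost everywhere

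$$
\begin{aligned}
|\delta f|+|\delta\Psi_j|&\le C\big(|\delta\phi|+|\delta c|+\|\delta\phi\|_2+\|\delta c\|_2\big),\\
|\delta g|&\le C\big(|\delta\phi|+\phi_1\|\delta\phi\|_2+\phi_2(|\delta c|+\|\delta c\|_2)\big).
\end{aligned}
$$

The function $b:[0,1]\times\mathbb R^m\to\mathbb R^{m\times m}$ is Lipschitz.

**Assumption 2.** We have $g=0$ on $\{\phi=0\}$ and $g\le0$ on $\{\phi=1\}$. Moreover, $f^i\ge0$ on $\{c^i=\underline c_i\}$, $f^i\le0$ on $\{c^i=\overline c_i\}$, and $b(\phi,c)=0$ for $c\notin\mathcal K$.

**Assumption 3.** The noise is $W=\sum_ke_kW^k$, with independent $(\mathcal F_t)$-Brownian motions $W^k$ and $q:=\sum_k|e_k|^2\in L^\nu$ for some $\nu\in(\max(1,d/2),\infty)$. The data $\phi_0\in\mathcal X_\phi\setminus\{0\}$ and $c_0\in\mathcal X_c$ are $\mathcal F_0$-measurable.

These assumptions follow from those of [11]; for the noise, use the Sobolev embedding. They imply $|g|+|\Psi|\le M(\phi+|\nabla\phi|)$ for a constant $M$. Our additional hypothesis is the following.

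**Assumption 4.** At least one of the following holds.

1. Almost surely $\operatorname{supp}\phi_0=\mathbb T^d$.
2. In the bound for $\delta\Psi_j$, the term $\|\delta c\|_2$ can be replaced by $\|\chi(\phi_1+\phi_2)\delta c\|_2$, for a bounded nondecreasing $\chi\ge0$ with $\chi(0+)=0$.

The second alternative allows $\Psi_j$ to depend on $c(x)$ and on quantities such as $\int\phi c$. Nothing further is required of $f$ or $g$.

Put $\theta=\frac12(1-\frac d{2\nu})\in(0,\frac12)$. The Hölder, Gagliardo–Nirenberg and Young inequalities give, for $0<t\le1$,

$$
\int(1+q)F^2\le C\|F\|_{H^{1,2}}^{2-4\theta}\|F\|_2^{4\theta}\le Ct^{2\theta}\int\big(|\nabla F|^2+t^{-1}F^2\big). \tag{2.1}
$$

We apply Itô's formula to smoothly weighted integrals of polynomials of bounded variational solutions. This is justified by mollification in space, as in [4].

## 3 Solution theory for the linear problem

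Write $P_t=e^{\gamma t\Delta}$, $h_t=P_t\phi_0$, $z=\log h\le0$ and $L_D=D(\Delta+\nabla z\cdot\nabla)$.

**Definition 3.1.** A *linear solution* is an $\mathcal F_0$-measurable, $\mathcal K$-valued function $\bar c$ which almost surely solves (1.2) classically for $t>0$ and satisfies $\|\phi_0(\bar c_t-c_0)\|_1\to0$ as $t\to0$.

**Theorem 3.2.** *There is a linear solution that is measurable with respect to $(\phi_0,c_0)$. Let $D=\min_iD_i$.*

*(i) The linear solution is unique if $D\ge\gamma$. It is also unique if $D<\gamma$ and almost surely $\phi_0^{-D/(\gamma-D)}\in L^1$.*

*(ii) Let $D<\gamma$ and let the data be deterministic. Suppose that $S=\operatorname{supp}\phi_0\ne\mathbb T^d$ and that, for some $C,N$,*

$$
\int_{B_r(y)}\phi_0\ge C^{-1}r^N\qquad(y\in S,\ 0<r\le1). \tag{3.1}
$$

*Then there is a continuum of deterministic linear solutions.*

We first collect properties of the heat flow. For a parameter $A\ge1$ and $0\le s<t$, set

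$$
K=A-z,\qquad \ell=\sqrt{tK},\qquad \Gamma=\Delta z+\frac d{\gamma t},\qquad R_{t,s}F=\frac{P_{t-s}(h_sF)}{h_t}.
$$

Lift all functions to $\mathbb R^d$. Then $R_{t,s}F(x)=\mathrm EF(Y)$, where $Y$ has density proportional to $e^{-|x-y|^2/4\gamma(t-s)}h_s(y)$. Differentiation gives

$$
\nabla z=\frac{\mathrm E(Y-x)}{2\gamma(t-s)},\quad
\Delta z+\frac d{2\gamma(t-s)}=\frac{\mathrm E|Y-\mathrm EY|^2}{(2\gamma(t-s))^2},\quad
\nabla R_{t,s}F=\frac{\operatorname{Cov}(F(Y),Y)}{2\gamma(t-s)}. \tag{3.2}
$$

**Lemma 3.3.** *Let $0<s<t\le1$.*

*(a) We have $\gamma t|\nabla z|^2\le|z|$, $\ \frac d{2\gamma t}\le\Gamma\le CK/t$ and $\int\Gamma=\frac d{\gamma t}$.*

*(b) We have $|\nabla R_{t,s}F|\le C(1-s/t)^{-1/2}\,\Gamma_t^{1/2}(R_{t,s}F^2)^{1/2}$.*

*(c) If $\Phi''\le\Phi'$ on $[A,\infty)$, then $R_{t,s}\Phi(K_s)\le\Phi(K_t)$.*

*(d) For $F\ge0$, we have $\int_s^1(s/t)^{2d}\int\Gamma_tR_{t,s}F\,dx\,dt\le\frac1{2\gamma}\int F$.*

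*(e) The function $t|z|$ is bounded in terms of a lower bound for $\int\phi_0$. If $\operatorname{supp}\phi_0=\mathbb T^d$, then $t\|z_t\|_\infty\to0$ as $t\to0$.*

*Proof.* Take $s=0$ in the definition of $Y$. Since $\phi_0\le1$,

$$
\mathrm Ee^{\zeta\cdot(Y-x)}\le e^{\gamma t|\zeta|^2}/h,\qquad \mathrm Ee^{|Y-x|^2/8\gamma t}\le2^{d/2}/h.
$$

Jensen's inequality, with $\zeta=\nabla z$, and (3.2) give (a). Part (b) follows from (3.2) and the Cauchy–Schwarz inequality. Part (c) is Jensen's inequality for the concave function $r\mapsto r\Phi(A-\log r)$.

The function $F_t=R_{t,s}F$ solves $\partial_tF_t=\gamma\Delta F_t+2\gamma\nabla z\cdot\nabla F_t$. Hence $\frac d{dt}\big(t^{-2d}\int F_t\big)=-2\gamma t^{-2d}\int\Gamma F_t$, which gives (d). Finally, (e) follows from $h_t(x)\ge C^{-1}e^{-r^2/4\gamma t}\int_{B_r(x)}\phi_0$. ∎

For $0<\beta<1$, integration of $(\partial_t-\gamma\Delta)h^\beta=\gamma\beta(1-\beta)h^\beta|\nabla z|^2$ shows that

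$$
J_\beta(t):=\int_0^t\!\int h^\beta|\nabla z|^2<\infty. \tag{3.3}
$$

**Lemma 3.4.** *Let $s_n\to0$ and $v_0\in L^\infty$. Let $v^n$ be uniformly bounded solutions of $\partial_tv=L_Dv$ on $[s_n,1]$ with $\phi_0(v^n_{s_n}-v_0)\rightharpoonup0$ in $L^2$. Let $v$ be a locally uniform limit, for $t>0$, of the $v^n$ or of convex combinations of their tails. Then $\|\phi_0(v_t-v_0)\|_1\to0$.*

*Proof.* For $\beta=D/(D+\gamma)$, every solution satisfies

$$
(\partial_t-D\Delta)(h^\beta v)=(\gamma-D)\nabla\cdot(v\nabla h^\beta)+\gamma\beta(1-\beta)vh^\beta|\nabla z|^2.
$$

Use the $L^2$ energy estimate for the first source term and $L^1$ contractivity for the second. This gives

$$
\|h_t^\beta v^n_t-e^{D(t-s_n)\Delta}(h_{s_n}^\beta v^n_{s_n})\|_1\le C\big(J_\beta(t)^{1/2}+J_\beta(t)\big).
$$

Since $h_{s_n}^\beta v^n_{s_n}\rightharpoonup\phi_0^\beta v_0$, the same bound holds for $\|h_t^\beta v_t-e^{Dt\Delta}(\phi_0^\beta v_0)\|_1$. Let $t\to0$. ∎

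*Proof of Theorem 3.2.* Start (1.2) from $c_0$ at times $s_n\to0$. These solutions are $\mathcal K$-valued. By Mazur's lemma, convex combinations of a subsequence converge almost everywhere on $\Omega\times(0,1)\times\mathbb T^d$. Interior estimates make the convergence almost surely locally smooth. By Lemma 3.4 the limit is a linear solution.

(i) We treat one component and now write $D$ for its diffusivity. Let $v$ be a difference of two solutions, normalised so that $|v|\le1$. For $\mu\in\mathbb R$ and $G\in C^{1,1}$, integrate by parts and complete the square in $\mu\nabla v$ to obtain

$$
\frac d{dt}\int e^{G(z)+\mu v}\le\int e^{G(z)+\mu v}|\nabla z|^2\left[\frac{(D-(D-\gamma)G'(z))^2}{4D}-\gamma G''(z)\right]. \tag{3.4}
$$

If $D\ne\gamma$, choose $G(z)=\alpha z$ with $\alpha=D/(D-\gamma)$. The bracket vanishes, so $\int h_t^\alpha e^{\mu v_t}$ is nonincreasing. Its limit at $t=0$ is $\int\phi_0^\alpha<\infty$. For $\alpha<0$ this uses the uniform integrability supplied by $h_t^\alpha\le P_t\phi_0^\alpha$. Letting $\mu\to\pm\infty$ gives $v=0$.

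If $D=\gamma$, choose $G(z)=\frac12(z+n)+\frac18(z+n)_+^2$ and $\mu=\pm n^2/8$. The bracket equals $\frac\gamma4\mathbf 1_{\{z<-n\}}$, and on that set $e^{G(z)+\mu v}\le e^{G(0)}h^{1/2}$. By (3.3),

$$
\int e^{G(z_t)+\mu v_t}\le e^{G(0)}\big(1+\tfrac\gamma4J_{1/2}(1)\big).
$$

By convexity, $G(0)-G(z)\le(\frac12+\frac n4)|z|$. Letting $n\to\infty$ again gives $v=0$.

(ii) Let $r(x)=\operatorname{dist}(x,S)$. Applying (3.1) with radius $t$ gives $|z|\le r^2/4\gamma t+N\log(1/t)+C$. By (3.2) with $s=0$,

$$
t\partial_tz=\frac{\mathrm E|Y-x|^2}{4\gamma t}-\frac d2\ge|z|-N\log(1/t)-C. \tag{3.5}
$$

Set $\epsilon=\frac12(1-D/\gamma)$, $k=2\epsilon N+2$ and $V=t^{-k}h^\epsilon$. On $\{V\le1\}$ we have $\epsilon|z|\ge k\log(1/t)$. There, by (3.5) and Lemma 3.3(a),

$$
\frac{t(\partial_t-L_D)V}V=-k+2\epsilon^2t\partial_tz-D\epsilon^2t|\nabla z|^2\ge2\epsilon\log(1/t)-C.
$$

Thus $w=(1-V)_+$ is a subsolution for small $t$. As $t\to0$, it tends to $1$ off $S$, while $\|\phi_0w_t\|_1\to0$.

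Choose $i$ with $D_i=D$. At time $s_n$, start the $i$-th equation from

$$
(1-w_{s_n})c_0^i+w_{s_n}\overline c_i\qquad\text{and from}\qquad(1-w_{s_n})c_0^i+w_{s_n}\underline c_i.
$$

By Lemma 3.4, subsequential limits of both sequences attain the datum $c_0^i$. By comparison, they differ by at least $(\overline c_i-\underline c_i)w$ for small $t$. Their convex combinations give the continuum. ∎

**Example 3.5.** Let $d=1$ and $2\gamma/3<D<\gamma$. Choose $a\in(0,1)$ and $\kappa$ with $1/(2+a)<\kappa<D/2\gamma$. The function

$$
\phi_0=(\sin2\pi x)_-+\exp\big(-(\sin2\pi x)_+^{-a}\big)
$$

is Lipschitz and satisfies $\log\phi_0\in L^1$. Nevertheless the conclusion of Theorem 3.2(ii) holds.

Indeed, let $0<x\le t^\kappa$. The first summand gives $h\ge C^{-1}t^2e^{-x^2/4\gamma t}$. Split the contribution of $y>0$ at $y=3t^\kappa$ and use $a\kappa>1-2\kappa>0$. This gives $\mathrm P(Y>0)+\mathrm EY_+=O(t^n)$ for every $n$. Hence (3.5) holds there with $N=2$, and $2\gamma t\,\partial_xz\le-x+O(t^n)$. Consequently $xt^{-\kappa}$ is a supersolution for $\sqrt t\le x\le t^\kappa$, while $V>1$ for $0\le x\le\sqrt t$. The preceding proof now applies with $w=(1-V-xt^{-\kappa})_+\mathbf 1_{\{0<x<t^\kappa\}}$, which is positive at $x=t^\kappa/2$.

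## 4 Solution theory of the coupled system

**Definition 4.1.** A *solution* of (1.1) is a progressively measurable, $\mathcal X_\phi\times\mathcal X_c$-valued process $(\phi,c)$ with the following properties.

1. Almost surely, $\phi\in C([0,1];L^2)\cap L^2(0,1;H^{1,2})$ is a weak solution of the first equation with datum $\phi_0$.
2. For every $s>0$, almost surely, $c\in C([s,1];L^2)\cap L^2(s,1;H^{1,2})$ is a variational solution of the second equation on $[s,1]$.
3. For every $\psi\in L^2$, $\langle\phi_0(c_t-c_0),\psi\rangle\to0$ in probability as $t\to0$.

The solution is *strong* if it is adapted to the augmented filtration generated by $(\phi_0,c_0,W)$.

**Theorem 4.2.** *Let Assumptions 1–4 hold. Given a solution $(\phi,c)$ and $s>0$, let $v^s$ solve (1.2) on $[s,1]$ with $v^s_s=c_s$. Then there is a linear solution $\bar c$, called the germ of $(\phi,c)$, such that $\|v^s_t-\bar c_t\|_2\to0$ in probability as $s\to0$, for every $t>0$.*

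*Every linear solution $\bar c$ is the germ of exactly one solution. This solution is adapted to the augmented filtration generated by $(\phi_0,\bar c,W)$.*

**Corollary 4.3.** *Under Assumptions 1–4, (1.1) has a strong solution. Under the hypotheses of Theorem 3.2(i), pathwise uniqueness holds. Under those of Theorem 3.2(ii), there is a continuum of strong solutions with pairwise different laws.*

*Proof.* Combine Theorems 3.2 and 4.2. For the last assertion, note that the germ is a measurable function of the path. ∎

The next two results are proved in the appendix.

**Theorem 4.4.** *Let $d=3$, $m=1$, $\gamma=1$, $D=2$, $f=g=b=0$ and $\phi_0=(\sin2\pi x_1)_-$. There are a bounded $c_0$ and a Lipschitz map $\Psi_1:L^2\to L^\infty$ such that (1.1) with $\Psi=\Psi_1(c)\partial_1\phi$ has two different solutions. Thus Assumption 4 cannot be omitted from Theorem 4.2 or Corollary 4.3.*

**Proposition 4.5.** *Under the hypotheses of [11, Theorem 4.5], every solution is a weighted martingale solution in the sense of [11, Definition 4.4]. Conversely, every $\mathcal X_\phi\times\mathcal X_c$-valued weighted martingale solution is a solution on an extension of its probability space.*

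We turn to the proof of Theorem 4.2. After splitting $\Omega$ into countably many sets in $\mathcal F_0$, we may assume that $\int\phi_0$ has a deterministic positive lower bound. Constants may depend on this bound.

A *phase-field* will mean an adapted, $\mathcal X_\phi$-valued process starting at $\phi_0$, with the regularity in Definition 4.1(1), such that

$$
|\partial_t\phi-\gamma\Delta\phi|\le M(\phi+|\nabla\phi|). \tag{4.1}
$$

Both $h$ and the first component of any solution are phase-fields.

**Lemma 4.6.** *Let $\phi$ be a phase-field. Put $\xi=\phi/h$ and $u=\nabla\log\phi$, and take $A=1$. Then*

$$
C^{-1}\le\xi\le C,\qquad|\xi-1|+\Gamma^{-1/2}|\nabla\xi|\le C\ell\le C,\qquad|u|\le C\ell/t. \tag{4.2}
$$

*There is $a_0>0$ such that, for every $\delta>0$ and every $U\ge0$ with $\sqrt U\in H^{1,2}$,*

$$
\int u\cdot\nabla U\le-a_0\int\Gamma U+\frac{C_\delta}t\int U+\delta\int|\nabla\sqrt U|^2. \tag{4.3}
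$$

*Proof.* For $0<\epsilon\le\frac12$,

$$
(\partial_t-\gamma\Delta)h^{1\mp\epsilon}=\pm\gamma\epsilon(1\mp\epsilon)h^{1\mp\epsilon}|\nabla z|^2.
$$

By Young's inequality, $e^{\pm Ct/\epsilon}h^{1\mp\epsilon}$ are upper and lower barriers for (4.1). Comparison gives $|\log\xi|\le\epsilon|z|+Ct/\epsilon$. Choosing $\epsilon=\frac12\sqrt{t/K}$ yields $|\log\xi|\le C\ell\le C$.

By Lemma 3.3(a), $|\nabla\sqrt K|\le Ct^{-1/2}$ and $|\partial_t\log K|\le C/t$. Hence $z$ has bounded oscillation on the backward parabolic cylinder of radius $\sqrt{t/2K(t,x)}$ at $(t,x)$. The interior gradient estimate [5] for (4.1) on this cylinder gives $|u|\le C\sqrt{K/t}$.

Thus $G=h^{-1}(\partial_t-\gamma\Delta)\phi$ satisfies $|G|\le C\sqrt{K/t}$. Duhamel's formula reads

$$
\xi_t=R_{t,s}\xi_s+\int_s^tR_{t,r}G_r\,dr,\qquad\xi_0=1.
$$

By Lemma 3.3(b) and (c), the integral $\zeta$ in this formula satisfies

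$$
|\zeta|+\Gamma_t^{-1/2}|\nabla\zeta|\le C\int_s^t(1-r/t)^{-1/2}\sqrt{K_t/r}\,dr. \tag{4.4}
$$

Taking $s=0$ completes the proof of (4.2).

Now fix $t$ and take $s=(1-\epsilon)t$ with $\epsilon\le\frac12$. Put $\tilde h=P_{t-s}\phi_s=h_tR_{t,s}\xi_s$. The right side of (4.4) is at most $C\sqrt\epsilon$. Together with (4.2), this gives

$$
|u-\nabla\log\tilde h|\le C\sqrt\epsilon\,\Gamma^{1/2}.
$$

The variance formula in (3.2) also holds for $\tilde h$, with $\phi_s$ in place of $h_s$. The two probability densities are comparable by (4.2), and therefore so are their variances. Consequently

$$
\Delta\log\tilde h+\frac d{2\gamma\epsilon t}\ge2a_0\Big(\Delta z+\frac d{2\gamma\epsilon t}\Big)\ge2a_0\Gamma,
$$

with $a_0$ independent of $\epsilon$. Integrate $\nabla\log\tilde h\cdot\nabla U$ by parts and use $\Gamma^{1/2}|\nabla U|\le\Gamma U+|\nabla\sqrt U|^2$ for the remainder. For small $\epsilon$ this gives (4.3). ∎

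We now introduce the weights

$$
\omega=\ell^\theta e^{\lambda\ell},\qquad\rho=\omega^{-p},\qquad N_{s,t}(F)=\mathbb E\int_s^t\!\int r\,\Gamma_r\rho_r|F_r|^p\,dx\,dr,
$$

and write $N=N_{0,T_0}$. The parameters are chosen in this order: an even integer $p\ge16d+8$, a large $\lambda$, a large $A$, and a small $T_0\le1/A$. A further splitting of $\Omega$ makes $T_0$ deterministic.

**Constants $C$ may depend on $p$, but not on $\lambda$, $A$ or $T_0$.** Dependence on $\lambda$ is written $C_\lambda$. On $(0,T_0]$ the bounds (4.2) remain valid, and

$$
\ell\le C,\qquad t^{\theta/2}\le\omega\le C_\lambda,\qquad\ell^{1/2}\le C\omega.
$$

For two phase-fields put

$$
\xi=\frac{\phi_1-\phi_2}h,\qquad Z=|\xi|+\Gamma^{-1/2}|\nabla\xi|.
$$

By (4.2),

$$
|\nabla\log\phi_1-\nabla\log\phi_2|\le C\Gamma^{1/2}Z,\qquad Z\le C\omega,\qquad N_{s,t}(Z)\le Ct. \tag{4.5}
$$

**Lemma 4.7.** *Let $\phi_1,\phi_2$ be phase-fields and let $0<s<t\le T_0$. For $j=1,2$, let $c_j$ be an $\mathcal X_c$-valued variational solution on $[s,T_0]$ of one of two types: either it solves the second equation of (1.1) with $\phi_j$, or $\phi_j=h$ and it solves (1.2). Put $I(t)=\mathbb E\int\rho_t|c_1-c_2|^p$. Then*

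$$
tI(t)+N_{s,t}(c_1-c_2)\le C\big(sI(s)+t\big). \tag{4.6}
$$

*If $c_1$ and $c_2$ are of the same type, then*

$$
tI(t)+N_{s,t}(c_1-c_2)\le C\big(sI(s)+N_{s,t}(Z)\big). \tag{4.7}
$$

*Proof.* Write $f_j,b_j$ for the coefficients in the equation for $c_j$; they vanish for the linear type. Fix a component $i$, and set $D=D_i$, $y=c_1^i$, $w=c_1^i-c_2^i$ and $u_j=\nabla\log\phi_j$. Choose $\delta_0>0$ such that $\sqrt{\delta_0}|y|\le\frac18$ on $\mathcal K$, and put

$$
V=w^p(1+\delta_0y^2),\qquad U=\rho V.
$$

Let $\mathcal H$ be the Hessian of $(w,y)\mapsto V$, evaluated on $(\nabla w,\nabla y)$. With $X_1=p|w|^{p/2-1}|\nabla w|$ and $X_2=\sqrt{\delta_0}|w|^{p/2}|\nabla y|$, we have

$$
\mathcal H\ge\tfrac12X_1^2-\tfrac12X_1X_2+2X_2^2\ge\tfrac14(X_1^2+X_2^2),\qquad|\nabla\sqrt V|^2\le8\mathcal H. \tag{4.8}
$$

By Itô's formula, $\int U$ is the sum of a martingale and a process with derivative

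$$
\int\Big(U(\partial_t-Du_1\cdot\nabla)\log\rho+Du_1\cdot\nabla U-D\nabla\rho\cdot\nabla V-D\rho\mathcal H+\rho\mathcal S\Big), \tag{4.9}
$$

where

$$
\begin{aligned}
|\mathcal S|\le C\Big(&|w|^{p-1}|u_1-u_2|(|\nabla y|+|\nabla w|)+|w|^{p-1}|f_1-f_2|\\
&+q|w|^{p-2}|b_1-b_2|^2+(1+q)|w|^p\Big).
\end{aligned}
$$

*The terms without $\mathcal S$.* Set $\sigma=p(\theta+\lambda\ell)$ and $\varepsilon=\sup\sigma K^{-1/2}$. Since $\varepsilon\le p(A^{-1/2}+\lambda\sqrt{T_0})$, it can be made arbitrarily small after $p$ and $\lambda$ are fixed. We have $\nabla\log\rho=\sigma\nabla z/2K$, so $|\nabla\log\rho|\le C\varepsilon\Gamma^{1/2}$. By (4.8),

$$
|\nabla\sqrt U|^2\le16\rho\mathcal H+C\varepsilon^2\Gamma U,\qquad|\nabla\rho\cdot\nabla V|\le C\varepsilon(\Gamma U+\rho\mathcal H).
$$

Lemma 3.3(a) and $|u_1-\nabla z|\le C\Gamma^{1/2}$ give

$$
\begin{aligned}
(\partial_t-Du_1\cdot\nabla)\log\rho
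&=-\frac\sigma{2t}+\frac\sigma{2K}\Big(\gamma\Delta z+(\gamma-D)|\nabla z|^2-D(u_1-\nabla z)\cdot\nabla z\Big)\\
&\le-\frac{p\theta}{2t}\min(1,D/\gamma)+C\varepsilon\Gamma.
\end{aligned}
$$

Apply (4.3) with $\delta=1/64$. The constant $C_{1/64}$ does not depend on $p$. We may therefore fix $p$ such that

$$
\tfrac12p\theta\min(1,D_i/\gamma)\ge D_iC_{1/64}+1\qquad\text{for all }i.
$$

For small $\varepsilon$, the sum over $i$ of (4.9) is then at most

$$
-C^{-1}\mathcal D-\frac1t\sum_i\int U_i+\sum_i\int\rho\mathcal S_i,\qquad
\mathcal D:=\sum_i\int\big(\Gamma U_i+\rho\mathcal H_i+|\nabla\sqrt{U_i}|^2\big). \tag{4.10}
$$

*The source terms.* By (4.5), (4.8) and Young's inequality, the first term of $\mathcal S$ contributes an arbitrarily small multiple of $\mathcal D$, plus $C\int\Gamma\rho Z^p$. By (2.1), the last term contributes at most $Ct^{2\theta}\mathcal D$.

For (4.6), bound $f_j$ and $b_j$ by constants. Since $\omega\ge t^{\theta/2}$,

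$$
\rho\big(|w|^{p-1}+q|w|^{p-2}\big)\le Ct^{-\theta}(1+q)(U+1).
$$

By (2.1), the integral of this is at most $Ct^\theta\mathcal D+Ct^{-\theta}$.

For (4.7), use Assumption 1 and $|\phi_1-\phi_2|\le|\xi|$. The local Lipschitz terms contribute at most

$$
C\int(1+q)\Big(\sum_iU_i+\rho|\xi|^p\Big)\le Ct^{2\theta}\Big(\mathcal D+\int\Gamma\rho Z^p\Big).
$$

Here we applied (2.1) also to $F=\sqrt\rho\,|\xi|^{p/2}$, for which $|\nabla F|^2\le C\Gamma\rho Z^p$. Since $t^{\theta/2}\le\omega\le C_\lambda$, the nonlocal terms contribute at most

$$
C_\lambda t^{-\theta/2}\int\rho\big(|c_1-c_2|^p+|\xi|^p\big)\le C_\lambda t^{1-\theta/2}\Big(\mathcal D+\int\Gamma\rho Z^p\Big).
$$

For small $T_0$, all multiples of $\mathcal D$ are absorbed in (4.10). Multiply by $t$, integrate and take expectations. This gives (4.7) and, together with (4.5), also (4.6). ∎

Assumption 4 enters only through the next lemma.

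**Lemma 4.8.** *Let $\phi_1,\phi_2$ solve the first equation of (1.1) from $\phi_0$, with progressively measurable $\mathcal X_c$-valued inputs $\tilde c_1,\tilde c_2$. Then*

$$
N(Z)\le C\lambda^{-p/4}N(\tilde c_1-\tilde c_2).
$$

*Proof.* Let $w=\tilde c_1-\tilde c_2$ and $G=h^{-1}(\partial_t-\gamma\Delta)(\phi_1-\phi_2)$. Under Assumption 4(1), put $\chi\equiv1$. By (4.2) and Lemma 3.3(a),

$$
|G|\le C\frac\ell t\big(Z+|w|+\|h\xi\|_2+\|\chi(Ch)w\|_2\big)+C\|w\|_2.
$$

For small $T_0$ we have $(h+\chi(Ch))\omega\le C$. This is immediate where $\lambda\ell\le1$. Under Assumption 4(1), that region is the whole torus by Lemma 3.3(e). Under Assumption 4(2), on the remaining region $h\le e^{A-1/(\lambda^2T_0)}$, so $h+\chi(Ch)$ is arbitrarily small while $\omega\le C_\lambda$.

Define $J=t|G|/(\ell^{1/2}\omega)$. We have $\ell^{1/2}\le C\min(1,\omega)$ and $t/(\ell^{1/2}\omega)\le t^{1/2}$. Requiring $C_\lambda\sqrt{T_0}\le1$, we obtain

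$$
\|J_t\|_p^p\le C\int\rho_t(Z^p+|w|^p). \tag{4.11}
$$

Let $\tau=s/t$ and $\Phi(k)=(sk)^{1+2\theta}e^{4\lambda\sqrt{sk}}$, so that $\Phi(K_s)=(\ell_s^{1/2}\omega_s)^4$. For large $A$ and small $T_0$, the ratio $\Phi'/\Phi$ is decreasing and lies in $(0,1]$ on $[A,\infty)$. Hence $\Phi''\le\Phi'$, and Lemma 3.3(c) gives

$$
\big(R_{t,s}\Phi(K_s)\big)^{1/4}\le\omega_t\tau^{1/4}\ell_t^{1/2}e^{-\lambda\ell_t(1-\sqrt\tau)}\le C\lambda^{-1/4}\omega_t\tau^{1/4}(1-\tau)^{-1/4}.
$$

Since $\xi_t=\int_0^tR_{t,s}G_s\,ds$, Lemma 3.3(b) and Hölder's inequality imply

$$
\frac{Z_t}{\omega_t}\le C\lambda^{-1/4}\int_0^t\tau^{1/4}(1-\tau)^{-3/4}(R_{t,s}J_s^p)^{1/p}\,\frac{ds}s.
$$

Because $p>4$, the function $\tau^{1/8}(1-\tau)^{-3/4}$ belongs to $L^{p/(p-1)}((0,1),d\tau/\tau)$. Therefore

$$
t\rho_tZ_t^p\le C\lambda^{-p/4}\int_0^t\tau^{p/8-1}R_{t,s}J_s^p\,ds.
$$

Multiply by $\Gamma_t$ and integrate. Since $p/8-1\ge2d$, Lemma 3.3(d) applies. With (4.11) and $t\Gamma\ge d/2\gamma$, it yields

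$$
N(Z)\le C\lambda^{-p/4}\big(N(Z)+N(w)\big).
$$

By (4.5), $N(Z)$ is finite. It can thus be absorbed for large $\lambda$. ∎

*Proof of Theorem 4.2.* We use two standard solvability facts.

First, for a given progressively measurable $\mathcal X_c$-valued input, the first equation has an adapted solution. One applies Picard iteration to its mild form in the norm $\sup_t(\|\phi_t\|_\infty+\sqrt t\|\nabla\phi_t\|_\infty)$. By Lemma 4.8 this solution is unique on $[0,T_0]$.

Second, for a given phase-field and $s>0$, the drift is bounded on $[s,1]$ by (4.2). By (2.1), the second equation then satisfies the monotonicity, coercivity and growth conditions of [8, Theorem 4.2.4]. It has a unique variational solution from time $s$, depending continuously on the datum in $L^2(\Omega;L^2)$.

In both constructions, the arguments of $g,\Psi_j,f$ are first projected onto $\mathcal X_\phi\times\mathcal X_c$. The $L^2$ estimate for the excess over each bound, together with Assumption 2, then removes the projections.

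Call $c$ *tangent* to $\bar c$ if

$$
\sup_{0<t\le T_0}\mathbb E\int\rho_t|c_t-\bar c_t|^p<\infty.
$$

**Claim 1.** *Every solution has a germ, and the germ is the only linear solution to which it is tangent.*

By (4.6), $\mathbb E\int\rho_t|c_t-v_t^s|^p\le C$ for $s\le t\le T_0$. For $s'<s$, apply (4.7) to $v^s$ and $v^{s'}$ from time $s$. Since $v^s_s=c_s$ and $Z=0$,

$$
t\,\mathbb E\int\rho_t|v^s_t-v_t^{s'}|^p\le Cs. \tag{4.12}
$$

Thus $v^s$ converges to a $\mathcal K$-valued solution $\bar c$ of (1.2) for $t>0$, and $c$ is tangent to $\bar c$. The limit is $\mathcal F_s$-measurable for every $s>0$, hence $\mathcal F_0$-measurable.

Choose a subsequence along which, almost surely, $v^s$ converges locally uniformly and $\phi_0(c_s-c_0)\rightharpoonup0$. Lemma 3.4 shows that $\bar c$ is a linear solution. Finally, if $c$ is tangent to a linear solution $v$, then (4.12) holds with $v$ in place of $v^{s'}$, up to a constant. Hence $v=\bar c$.

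**Claim 2.** *Given a linear solution $\bar c$ and a phase-field $\phi$, the second equation has exactly one solution $c$ on $(0,T_0]$ that is tangent to $\bar c$. It satisfies $N(c-\bar c)<\infty$ and $\mathbb E\|\phi_0(c_t-c_0)\|_1\to0$.*

Let $c^{(s)}$ solve the second equation from $c^{(s)}_s=\bar c_s$. By (4.6), $\mathbb E\int\rho_t|c^{(s)}_t-\bar c_t|^p\le C$. By (4.7) with $Z=0$, the estimate (4.12) holds for $c^{(s)}-c^{(s')}$. The limit $c$ is tangent to $\bar c$. It solves the equation on every $[r,T_0]$ with $r>0$, by continuous dependence on the datum at time $r$.

Letting $s\to0$ in (4.7) gives uniqueness, and letting $s\to0$ in (4.6) gives $N(c-\bar c)<\infty$. Moreover, $\phi_0\omega_t$ is bounded and tends to $0$ in measure, because $h_t\to\phi_0$ in $L^1$. Hölder's inequality and tangency therefore give $\mathbb E\|\phi_0(c_t-\bar c_t)\|_1\to0$.

**Claim 3.** *Every linear solution $\bar c$ is the germ of exactly one solution on $[0,T_0]$.*

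The progressively measurable $\mathcal X_c$-valued processes $\tilde c$ with $N(\tilde c-\bar c)<\infty$ form a complete metric space under $N^{1/p}$. Given such a $\tilde c$, solve the first equation with input $\tilde c$. Then let $\mathcal T\tilde c$ be the process supplied by Claim 2. By (4.7) with $s\to0$ and Lemma 4.8,

$$
N(\mathcal T\tilde c_1-\mathcal T\tilde c_2)\le CN(Z)\le C\lambda^{-p/4}N(\tilde c_1-\tilde c_2).
$$

Fix $\lambda$ so large that $\mathcal T$ is a contraction. By Claims 1 and 2, its fixed points are exactly the solutions with germ $\bar c$. The iterates starting from $\bar c$ are adapted to the augmented filtration of $(\phi_0,\bar c,W)$, and so is their limit.

**Claim 4.** *The solution extends uniquely to $[0,1]$.*

By (4.2), all phase-fields have a common deterministic positive lower bound on $[T_0,1]$. Restart the problem at a time $t_1\ge T_0$. The new datum satisfies Assumption 4(1), and its linear solution is unique by Theorem 3.2(i). Claim 3 applies on an interval whose length depends only on that lower bound and the coefficients.

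Since $\nabla\log\phi$ is bounded near $t_1$, the $L^2$ energy estimate shows that $\nabla c$ is square integrable up to $t_1$. The two pieces therefore join to a variational solution. Finitely many steps complete the proof. ∎

## 5 Applications

**Example 5.1.** Consider the model of Alonso, Stange and Beta [2] in the truncated form of [11, Section 5]. Here

$$
\Psi=\Big(\beta\big(\textstyle\int\phi-A_0\big)+\alpha c\Big)|\nabla\phi|.
$$

Since $\Psi$ depends on $c$ only locally, Assumption 4(2) holds.

If $D\ge\gamma$, the model has a unique strong solution for every nonzero initial phase-field, including the indicator function of an arbitrary set of positive measure. The solution does not depend on the values of $c_0$ outside $\{\phi_0>0\}$.

If $D<\gamma$, let $E$ be a smooth domain with $\overline E\ne\mathbb T^d$. Both $\phi_0=\mathbf 1_E$ and $\phi_0=\min(1,\operatorname{dist}(\cdot,E^c)^k)$, $k\ge1$, satisfy (3.1). For every $c_0$ the model then has a continuum of strong solutions. To specify one of them, it is necessary and sufficient to choose a germ.

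**Example 5.2.** Suppose that $\log\phi_0\in L^1$, as in [11, Corollary 4.6]. Then Assumption 4(1) holds, so all nonlinearities admitted in [11] are covered. Strong solutions exist, and they are unique if $\min_iD_i\ge\gamma$. For arbitrary diffusivities they are unique if $\log\phi_0\in\mathrm{VMO}$, since the John–Nirenberg inequality then makes every negative power of $\phi_0$ integrable.

## 6 Appendix

*Proof of Theorem 4.4.* We construct two evolutions first and choose $\Psi_1$ afterwards. Here $z$ depends only on $(t,x_1)$, and $z'=\partial_1z$. All times are taken in a sufficiently small interval $(0,t_0]$.

**Step 1: the drift.** Let $\sqrt t\le x_1\le\frac15$. The first coordinate of $Y$ in (3.2), with $s=0$, has density proportional to $\phi_0(y)e^{x_1y/2t-y^2/4t}$. The mass of this function on $[-t/x_1,0]$ is at least $C^{-1}(t/x_1)^2$. We have $\phi_0(y)\le2\pi|y|$, and the contribution of $y\ge\frac12$ is exponentially small. Hence $\mathrm E|Y|^j\le C_j(t/x_1)^j$. It follows that

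$$
2z'=-\frac{x_1}t+O(1/x_1). \tag{6.1}
$$

For $x_1\in[\frac1{20},\frac15]$ we also obtain $t\partial_t(tz')=\operatorname{Cov}(Y,Y^2-2x_1Y)/8t=O(t)$.

**Step 2: propagation of thin layers.** For $k\ge2$, let $v_k(t,x_1)$ be the linear solution whose datum is the indicator function of $I_k=(-2\cdot4^{-k},-4^{-k})$. Then $v_k\ge0$ and $\sum_kv_k\le1$. Let $I=[\frac1{10},\frac16]$. We claim that, for large $k$,

$$
v_k(t,x_1)\ge C^{-1}\qquad(x_1\in I,\ 1\le4^kt\le4). \tag{6.2}
$$

Put $n=4^k$ and consider the diffusion $dX=2z'(t-r,X)\,dr+2\,dB_r$ starting at $x_1$. Write $s=t-r$ and $\Xi=X/s$, so that initially $n/40\le\Xi\le n/6$. Fix a large constant $\Lambda$. Stop when $s=\Lambda/n^2$, or earlier if $\Xi$ has changed by ten per cent. Until then (6.1) applies and gives

$$
d\Xi=O(1/ns^2)\,dr+2s^{-1}dB_r.
$$

The accumulated drift is $O(n/\Lambda)$, and the quadratic variation is at most $4n^2/\Lambda$. By Doob's inequality, with probability at least $\frac12$ we reach $s=\Lambda/n^2$ with $0<X\le\Lambda/n$.

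From there, consider the path that moves linearly to $-3/(2n)$ by time $s=\Lambda/(2n^2)$ and then stays there. Within distance $1/(4n)$ of this path we have $h\ge1/(C_\Lambda n)$ and $|\partial_1h|\le2\pi$, so $|z'|\le C_\Lambda n$. By Brownian scaling and Girsanov's theorem, $X$ stays in this tube with probability bounded below independently of $k$.

The process $v_k(s,X)$ is a bounded nonnegative martingale. On the event just described it tends to $1$ as $s\to0$, because the drift is locally bounded over $I_k$. This proves (6.2).

**Step 3: two evolutions.** Let $\mathcal K=[-3,3]$, $n_k=2\pi\,2^k$ and $\mu_k=2n_k^2$. Put

$$
\bar c=\sum_kv_k\Big(e^{-\mu_kt}(\cos n_kx_2+\cos n_kx_3)+e^{-9\mu_kt}\cos3n_kx_3\Big).
$$

This is a linear solution, and we let $c_0$ be its datum. Note that $\int\bar c_t=0$.

Choose smooth $[0,1]$-valued functions $\psi$ and $a$. Let $\psi$ be supported in $(\frac1{20},\frac15)$ and equal to $1$ on $I$. Let $a$ be supported in $(\frac12,8)$ and equal to $1$ on $[1,4]$. For small $\epsilon>0$ set

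$$
\eta=\epsilon\,\psi(x_1)\sum_ka(4^kt)\cos n_kx_2,\qquad\hat\phi=he^\eta.
$$

For small $t$ we have $\hat\phi\le1$ and $\partial_t\hat\phi=\Delta\hat\phi+B\,\partial_1\hat\phi$, where

$$
B=\frac{\partial_t\eta-\Delta\eta-|\nabla\eta|^2-2z'\partial_1\eta}{z'+\partial_1\eta}
$$

on $\operatorname{supp}\psi$ and $B=0$ elsewhere. By Step 1, $|B|+|t\partial_tB|\le C$. In particular, $\hat\phi$ is a phase-field.

Claim 2 in the proof of Theorem 4.2 does not use Assumption 4. For $v=\bar c$ or $v=v_k$, it therefore provides a solution $\hat v$ of

$$
\partial_t\hat v=L_2\hat v+2\nabla\eta\cdot\nabla\hat v
$$

with the same datum as $v$. Write $\hat c$ for the solution corresponding to $\bar c$. The function $\hat v$ is the limit of the solutions started from $v_s$ at time $s$. The estimates below are made on these approximations and pass to the limit.

**Step 4: the two orbits are separated.** Fix $t$. Let $\varrho_s(x_1)$ solve $-\partial_s\varrho=L_2^*\varrho$ with $\varrho_t=1$. It is a probability density. Write $\iint$ for integration over $(0,t)\times\mathbb T^3$.

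Since $(\partial_s-L_2)|z|=\partial_sz\ge-1/(2s)$, we have

$$
\int\varrho_s|z_s|\le C/t+\tfrac12\log(t/s).
$$

On $\operatorname{supp}\psi$ we have $|z_s|\ge1/(Cs)$ and $|\nabla\eta|^2\le C\epsilon^2/s$. Markov's inequality thus gives

$$
\iint\varrho|\nabla\eta|^2\le C\epsilon^2\int_0^t\big(t^{-1}+\log(t/s)\big)\,ds\le C\epsilon^2.
$$

Differentiating $\int\varrho\hat v^2$ now gives $\iint\varrho|\nabla\hat v|^2\le C$. Differentiating $\int\varrho(\hat v-v)^2$ then gives

$$
\|\hat v_t-v_t\|_2^2+\iint\varrho|\nabla(\hat v-v)|^2\le C\epsilon. \tag{6.3}
$$

Since $\int\varrho_s\bar c_s=0$ and $|\partial_1\eta|\le C\epsilon$, we conclude that

$$
\begin{aligned}
\int\hat c_t&=2\iint\varrho\,\nabla\eta\cdot\nabla\hat c
=2\iint\varrho\,\partial_2\eta\,\partial_2\bar c+O(\epsilon^{3/2}+\epsilon\sqrt t)\\
&=\frac\epsilon2\sum_k\iint\varrho\,\psi\,a(4^ks)\mu_ke^{-\mu_ks}v_k+O(\epsilon^{3/2}+\epsilon\sqrt t).
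\end{aligned}
$$

Every summand is nonnegative. Since $|z'|\le C/s$, there is $\delta>0$ such that $\int_I\varrho_s\ge\delta$ for $(1-\delta)t\le s\le t$. By (6.2), the sum is therefore bounded below by a positive constant. Fixing first $\epsilon$ and then $t_0$ small, we obtain

$$
\|\hat c_t-\bar c_s\|_2\ge\int\hat c_t\ge\epsilon/C\qquad(0<s,t\le t_0). \tag{6.4}
$$

**Step 5: time can be read off from $\hat c$.** Let $t<t'\le t_0$, and choose $k$ with $1\le4^kt\le4$. By (6.2) and (6.3), $\int\hat v_k(t)\ge C^{-1}$ for small $\epsilon$.

Since $\eta$ does not depend on $x_3$, the coefficients of $\cos n_kx_3$ and $\cos3n_kx_3$ in $\hat c_t$ are $e^{-\mu_kt}\hat v_k$ and $e^{-9\mu_kt}\hat v_k$. Test against $\cos3n_kx_3-e^{-8\mu_kt'}\cos n_kx_3$. This annihilates $\hat c_{t'}$, while on $\hat c_t$ it gives

$$
\tfrac12e^{-\mu_kt}\big(e^{-8\mu_kt}-e^{-8\mu_kt'}\big)\int\hat v_k(t).
$$

Consequently

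$$
\|B_t-B_{t'}\|_\infty\le C\min\Big(1,\frac{t'-t}t\Big)\le C\|\hat c_t-\hat c_{t'}\|_2. \tag{6.5}
$$

Define $\Psi_1(\bar c_t)=0$ and $\Psi_1(\hat c_t)=B_t$ for $0<t\le t_0$. By (6.4) and (6.5), this map is well defined and Lipschitz from $L^2$ to $L^\infty$, with some constant $C_*$. Extend it to $L^2$ by McShane's formula

$$
\Psi_1(c)(x)=\inf_o\big(\Psi_1(o)(x)+C_*\|c-o\|_2\big),
$$

where $o$ runs over a countable dense subset of the two orbits. Assumptions 1–3 hold. Both $(h,\bar c)$ and $(\hat\phi,\hat c)$ solve (1.1) on $[0,t_0]$ with the same data. They extend to $[0,1]$ as in Claim 4. ∎

*Proof of Proposition 4.5.* In [11], an admissible weight is a bounded adapted process $\varrho$ with the following properties: $\nabla\varrho$ and $\varrho\nabla\log\phi$ lie in $L^2(\Omega\times(0,1)\times\mathbb T^d)$, and

$$
\partial_t\varrho\in L^2(\Omega\times(0,1);(H^{1,2})^*)+L^1(\Omega\times(0,1);L^1).
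$$

Weighted solutions satisfy the second equation from time $0$ when tested against $\varrho^2\psi$, for $\psi\in H^{1,2}\cap L^\infty$.

We use three facts from [11]. The Itô formulas for products and squared norms hold for such processes (Lemmas 3.14 and 3.15). Admissible weights satisfy $\varrho_0=0$ on $\{\phi_0=0\}$ (Proposition 4.8). The weight $\sqrt\phi$ is admissible (Example 4.10).

Let $(\phi,c)$ be a solution. Apply Itô's formula to $\|\varrho c\|_2^2$ on $[s,1]$. Boundedness of $c$ and Young's inequality give

$$
\mathbb E\int_s^1\|\varrho\nabla c\|_2^2\,dt\le C,
$$

uniformly in $s$. We may therefore let $s\to0$ in the equation tested against $\varrho^2\psi$. The initial term converges to $\langle c_0,\varrho_0^2\psi\rangle$, because $\varrho$ is continuous in $L^2$ and $\varrho_0=0$ on $\{\phi_0=0\}$. The choice $\varrho=\sqrt\phi$ gives the required weak continuity of $\phi c$.

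Conversely, let $(\phi,c)$ be a bounded weighted martingale solution. By (4.2), smooth functions of time that vanish near $0$ are admissible after multiplication by $\mathbf 1_{\{\int\phi_0\ge1/n\}}$. These weights and the martingale representation theorem give Definition 4.1(2). The weight $\sqrt\phi$ gives Definition 4.1(3). ∎
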